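# Global regularity of Brenier maps by comparison of masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan and Sylvestre bounded the modulus of smoothness of the Brenier potential from $e^{-V}dx$ to $e^{-W}dy$ in terms of a modulus of smoothness of $V$ and a modulus of convexity of $W$. Their theorem contains Caffarelli's contraction theorem and Kolesnikov's Hölder estimates. We give a one-page proof that works on the Brenier potential itself. It uses the almost-everywhere change of variables formula and the concavity of $\log\det$. It needs no regularisation, no Monge–Ampère regularity theory and no estimate at infinity. It also removes the convexification of the target modulus and the moment assumptions.

## 1. The theorem and what is new

All functions are Borel. For $t\in(0,1)$ write $\tau=t(1-t)$, $x_t=(1-t)x_0+tx_1$, and
$$\delta f(x_0,x_1)=\frac{(1-t)f(x_0)+tf(x_1)-f(x_t)}{\tau}.$$

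Let $\mu=e^{-V}dx$ and $\nu=e^{-W}dy$ be probability measures on $\mathbb R^n$, where $V$ is finite and $W:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ has convex domain. Let $\phi$ be a convex function whose gradient $T=\nabla\phi$ pushes $\mu$ to $\nu$ [Br, M1]. The domain of $\phi$ is convex and has full Lebesgue measure, so $\phi$ is finite everywhere.

Given $S,R:\mathbb R^n\to\mathbb R\cup\{+\infty\}$, the hypothesis is
$$\delta V(x_0,x_1)\le S(x_1-x_0),\qquad \delta W(y_0,y_1)\ge R(y_1-y_0)\tag{H}$$
for all $x_0,x_1$ and all $y_0,y_1\in\operatorname{dom}W$. The function $R$ may be negative, so $W$ need not be convex. Put
$$\Sigma_R(d)=\int_0^1\sup\{\langle p,d\rangle: R(p)\le S(sd)\}\,ds .$$
The integrand is a monotone function of $S(sd)$, hence measurable. The proof will show that it is nonnegative.

**Theorem 1.**

(a) *If (H) holds for some $t$, then for this $t$ and all $x_0,x_1$,*
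$$\delta\phi(x_0,x_1)\le\Sigma_R(x_1-x_0).\tag{1}$$

(b) *If (H) holds for all $t$, then for all $x,x',h\in\mathbb R^n$, $y\in\partial\phi(x)$ and $y'\in\partial\phi(x')$,*
$$\langle y'-y,h\rangle\le\Sigma_R(h)+\Sigma_R(x-x').\tag{2}$$

In the radial case $S=\sigma(|\cdot|)$, $R=\rho(|\cdot|)$, we have $\Sigma_R=\bar\sigma(|\cdot|)$, where
$$\bar\sigma(r)=\int_0^r\rho^{-1}(\sigma(s))\,ds,\qquad \rho^{-1}(a)=\sup\{u\ge0:\rho(u)\le a\}.$$
Optimising over $h$ in (2), or taking $h$ of length $|x-x'|$ along $y'-y$, gives
$$\bar\sigma^*(|T(x)-T(x')|)\le\bar\sigma(|x-x'|),\qquad |T(x)-T(x')|\le\frac{2\bar\sigma(|x-x'|)}{|x-x'|}.\tag{3}$$
Here $*$ denotes the Legendre transform, taken over $\mathbb R_+$ for functions on $\mathbb R_+$. For $\sigma(r)=\alpha r^2/2$ and $\rho(r)=\beta r^2/2$, (3) is Caffarelli's theorem: $T$ is $\sqrt{\alpha/\beta}$-Lipschitz.

The main theorem of Gozlan and Sylvestre [GS, Corollaries 4.3 and 4.5] is (1) and (3) with $R^{**},\rho^{**}$ in place of $R,\rho$, for measures with finite second moments. Since $R^{**}\le R$, we have $\Sigma_R\le\Sigma_{R^{**}}$, so Theorem 1 implies their bounds. They also allow measures on affine subspaces, and they obtain the bound for entropic potentials on the way. Both variants are proved in Section 3.

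### Previous proofs

*The smooth maximum principle.* Caffarelli [Ca] treated quadratic moduli, and Kolesnikov [Ko] power moduli, by studying a second difference of $\phi$ at a maximum point. This needs regularity theory to make $\phi$ smooth, an analysis at infinity to make the maximum exist, and an approximation of the data. Recent work using smooth maximum principles includes [Bi, Gw1, Gw2]. In [Gw2] the control at infinity comes from the theorem of [GS] itself.

*Entropic regularisation.* Fathi, Gozlan and Prod'homme [FGP], and more simply Chewi and Pooladian [CP], treated quadratic moduli this way. The extension in [GS] is the only proof I know for general moduli. It uses the existence of Schrödinger potentials, their convergence to $\phi$ [NW], the Hölder and Prékopa–Leindler inequalities, and a calculus of moduli based on Legendre duality and superquadratic growth.

The recent note [Go] approaches Caffarelli's theorem through convex-order projections. I have not been able to consult its full text.

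### What is new

The contribution is the proof in Section 2. The inequality that one wants at a maximum point of a second difference already holds on a subset of positive measure of *every nonempty superlevel set*. This follows from conservation of mass. No maximum therefore has to exist, and almost-everywhere derivatives suffice. This removes all three technical steps of the first method without introducing the auxiliary problem of the second.

The ingredients have precedents. Lemma 2 is a form of Aleksandrov's comparison principle [Gu, §1.4], whose version for solutions of full mass is familiar in pluripotential theory [GZ]. Comparing a solution with an average of its translates is classical [BT, Ca]. Varying the increment appears in [Ko, Gw1], and integrating a convex modulus along rays is the last step in [GS].

## 2. Proof of Theorem 1

By Aleksandrov's theorem, a convex function $f:\mathbb R^n\to\mathbb R$ has a second-order Taylor expansion almost everywhere. Write $D^2f$ for its Hessian there. We use two textbook forms of the change of variables formula ([M2, §4], [Vi, Theorem 4.8]).

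**(J1)** For every such $f$ and every $g\ge0$, $\ \int g(\nabla f)\det D^2f\,dx\le\int g\,dy$.

**(J2)** For $\mu$-almost every $x$, $\ \det D^2\phi(x)=e^{W(T(x))-V(x)}\in(0,\infty)$.

Both come from the area formula, since $\nabla f$ is injective on the set where $D^2f$ is invertible. Neither contains a regularity estimate: (J2) holds for arbitrary densities, including those for which $T$ is discontinuous.

Steps 1 and 2 do not use (H). They need only that $e^{-V}$ and $e^{-W}$ are probability densities, with $V$ finite almost everywhere.

### Step 1. Comparison of masses

**Lemma 2.** *Let $f:\mathbb R^n\to\mathbb R$ be convex and let $c<\sup(f-\phi)$. Then*
$$e^{-W(\nabla f)}\det D^2f\le e^{-V}\tag{4}$$
*on a subset of $E=\{f-\phi>c\}$ of positive Lebesgue measure.*

*Proof.* The set $E$ is open and nonempty. Its image $A=\partial f(E)$ is $\sigma$-compact, hence Borel. Suppose $T(z)\in A$, say $T(z)\in\partial f(x)$ with $x\in E$. Then
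$$f(z)-f(x)\ge\langle T(z),z-x\rangle\ge\phi(z)-\phi(x),$$
so $z\in E$. Thus $T^{-1}(A)\subset E$. By (J1) with $g=\mathbf 1_Ae^{-W}$,
$$\int_Ee^{-W(\nabla f)}\det D^2f\,dx\le\nu(A)=\mu(T^{-1}(A))\le\int_Ee^{-V}dx<\infty .$$
So (4) cannot fail almost everywhere on $E$. ∎

### Step 2. Averaging two translates

Define
$$u(x,d)=\delta\phi\big(x-td,\;x+(1-t)d\big),\qquad m(d)=\sup_xu(x,d)\in[0,\infty].$$
Claim (1) says that $m\le\Sigma_R$.

**Lemma 3.** *If $c<m(d)$, there is a point $x$ with $u(x,d)>c$ such that $\phi$ is differentiable at $x_0=x-td$ and $x_1=x+(1-t)d$, and $y_i=T(x_i)$ satisfy*
$$\delta W(y_0,y_1)\le\delta V(x_0,x_1).\tag{5}$$
*Moreover, $V(x)$, $V(x_i)$ and $W(y_i)$ are finite.*

*Proof.* The function
$$f(x)=(1-t)\phi(x-td)+t\phi(x+(1-t)d)$$
is convex, and $f-\phi=\tau u(\cdot,d)$. For almost every $x$, (J2) holds at $x_0$ and $x_1$, and the listed values are finite. By Lemma 2, some such $x$ also satisfies $u(x,d)>c$ and (4). At this point $\nabla f(x)=y_t$ and $D^2f(x)=(1-t)D^2\phi(x_0)+tD^2\phi(x_1)$. By (4), the concavity of $\log\det$, and (J2),
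$$W(y_t)-V(x)\ \ge\ \log\det D^2f(x)\ \ge\ (1-t)\big[W(y_0)-V(x_0)\big]+t\big[W(y_1)-V(x_1)\big].$$
This is (5). ∎

### Step 3. Integrating in the increment

Take $c<m(d)$ and $x$ as in Lemma 3, and put $p=y_1-y_0$. By (5) and (H), $R(p)\le S(d)$. The function $u(x,\cdot)$ is convex, and its gradient at $d$ is exactly $p$. Hence, for every $d'$,
$$c<u(x,d)\le u(x,d')+\langle p,d-d'\rangle .$$
Letting $c\uparrow m(d)$ gives
$$m(d)\le m(d')+\sup\{\langle p,d-d'\rangle:R(p)\le S(d)\}.\tag{6}$$

Now fix $d$. Put $g(s)=m(sd)$, and let $b(s)$ be the integrand defining $\Sigma_R(d)$. As a supremum of continuous convex functions, $g$ is convex and lower semicontinuous. Also $g\ge0=g(0)$. By (6),
$$g(s)\le g(r)+(s-r)\,b(s)\qquad(0\le r<s).\tag{7}$$
Taking $r=0$ gives $0\le g(s)\le s\,b(s)$. We may assume $\int_0^1b<\infty$. Then $g$ is finite almost everywhere on $[0,1)$, hence finite and continuous there, and (7) gives $g'\le b$ almost everywhere. Therefore
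$$m(d)=g(1)\le\liminf_{s\uparrow1}g(s)\le\int_0^1b(s)\,ds=\Sigma_R(d).$$
This proves (a).

Part (b) is a standard consequence. At a point $x$ of differentiability, let $t\to0$ in (1). With $y=T(x)$, this gives
$$\phi(x+h)\le\phi(x)+\langle y,h\rangle+\Sigma_R(h).\tag{8}$$
Inequality (8) extends to every $x$ and every $y\in\partial\phi(x)$, because $\partial\phi(x)$ is the closed convex hull of the limits of nearby gradients [Ro, Theorem 25.6]. Combine it with $\phi(x+h)\ge\phi(x')+\langle y',x+h-x'\rangle$, and then apply (8) at $x'$:
$$\langle y'-y,h\rangle-\Sigma_R(h)\le\phi(x)-\phi(x')-\langle y',x-x'\rangle\le\Sigma_R(x-x').$$
This completes the proof of Theorem 1. ∎

## 3. Affine subspaces and entropic potentials

We now prove the remaining statements of [GS, Section 4]. Let $K,L$ be affine subspaces of $\mathbb R^n$, and let $\vec K$ be the direction of $K$. Let $\mu,\nu$ have densities $e^{-V},e^{-W}$ with respect to the Lebesgue measures of $K,L$, with $V$ finite on $K$ and $\operatorname{dom}W$ convex. As in [GS, Theorem 4.4], assume:

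- (H) holds for all $t$, with $x_0,x_1\in K$;
- $S\ge0$ and $\operatorname{dom}S=\vec K$;
- $\operatorname{dom}R^*$ is nonempty, and its linear span $N$ contains $\vec K$.

**Theorem 4** ([GS, Corollary 4.5 and Theorems 4.2, 4.4]).

(a) *Let $\phi$ be a Kantorovich potential, so that $\phi$ is convex and some coupling of $\mu,\nu$ is concentrated on the graph of $\partial\phi$. Then $\delta\phi(x_0,x_1)\le\Sigma_{R^{**}}(x_1-x_0)$ for all $x_0,x_1\in K$.*

(b) *Let $\varepsilon>0$, and let $\phi,\psi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ solve*
$$e^{\phi(x)/\varepsilon}=\int e^{(\langle x,y\rangle-\psi(y))/\varepsilon}\,d\nu(y),\qquad e^{\psi(y)/\varepsilon}=\int e^{(\langle x,y\rangle-\phi(x))/\varepsilon}\,d\mu(x).$$
*Then the same bound holds for all $x_0,x_1\in\mathbb R^n$ with $\phi(x_t)<\infty$.*

Part (a) follows from Lemma 3 by projection. Part (b) is used nowhere else in this paper and is included for completeness. Its proof is the argument of [GS] with the calculus of moduli removed, and I claim no new idea there.

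Both parts use the Prékopa–Leindler inequality [Pr]: if nonnegative functions on a Euclidean space satisfy $h(y_t)\ge h_0(y_0)^{1-t}h_1(y_1)^t$ for all $y_0,y_1$, then $\int h\ge(\int h_0)^{1-t}(\int h_1)^t$.

**Reductions.** Replacing $R(p)$ by $\max(R(p),R(-p))$ preserves the hypotheses and strengthens the conclusion, so assume $R$ is even. Then $\operatorname{dom}R^*$ is convex and symmetric, so $R^*$ is bounded on a ball of $N$ centred at $0$. Consequently $R^{**}$ is coercive on $N$. It is also lower semicontinuous and invariant along $N^\perp$, so it attains its infimum on every affine subspace.

Outside $\vec K$ we have $\Sigma_{R^{**}}=+\infty$. By the integration in Step 3, it therefore suffices to prove (6) for $d,d'\in\vec K$, with $R^{**}$ in place of $R$.

**Proof of (a).** Here $m(d)=\sup_{x\in K}u(x,d)$. Translate so that $K$ and $L$ are linear. Let $P$ be the orthogonal projection onto $K$, and let $Q$ be the orthogonal projection onto $F=P(L)$. Then $Q=P$ on $L$.

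The function $\phi$ is finite on $K$, and its gradient within $K$ pushes $\mu$ to $P_\#\nu$. This gradient lies in $F$ almost everywhere, so $\phi=\phi\circ Q$ on $K$. If $F=\{0\}$, then $\phi$ is constant on $K$ and we are done. Otherwise, $\nabla(\phi|_F)$ pushes $Q_\#\mu$ to $Q_\#\nu$. These measures have densities $e^{-\tilde V}$ and $e^{-\tilde W}$ on $F$. Up to constant factors, they are the integrals of $e^{-V}$ and $e^{-W}$ over the fibres of $Q$ in $K$ and $L$.

Let $d\in K$ and $c<m(d)$. Apply Lemma 3 on $F$ with increment $Qd$. It gives $x,x_i,y_i\in F$ with $u(x,d)>c$, and it gives the middle inequality in
$$\min\{R^{**}(p):p\in L,\ Qp=y_1-y_0\}\ \le\ \delta\tilde W(y_0,y_1)\ \le\ \delta\tilde V(x_0,x_1)\ \le\ S(d).$$
The first inequality is Prékopa–Leindler on the fibres over $y_0,y_1,y_t$, using (H). The last follows by integrating
$$e^{-V(z)}\le e^{\tau S(d)}\,e^{-(1-t)V(z-td)}\,e^{-tV(z+(1-t)d)}$$
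over the fibre above $x$ and applying Hölder's inequality.

A minimiser $p$ thus satisfies $R^{**}(p)\le S(d)$ and $Pp=y_1-y_0$. This last vector is the gradient of $u(x,\cdot)$ at $d$ within $K$. So $c<m(d')+\langle p,d-d'\rangle$ for all $d'\in K$, which gives (6). ∎

**Proof of (b).** By Hölder's inequality and Fatou's lemma, $\phi$ is convex and lower semicontinuous. Hence so is $m(d)=\sup_{x\in\operatorname{dom}\phi}u(x,d)$. We use the identity
$$\langle x_t,y_t\rangle=(1-t)\langle x_0,y_0\rangle+t\langle x_1,y_1\rangle-\tau\langle x_1-x_0,y_1-y_0\rangle.\tag{9}$$

Let $d\in\vec K$ with $m(d)<\infty$. Put $a=m(d)+\varepsilon S(d)$ and $U(x,y)=\langle x,y\rangle-\phi(x)-\varepsilon V(x)$. For $x_0,x_1\in K$ with $x_1-x_0=d$, (9) gives
$$U(x_t,y_t)\le(1-t)U(x_0,y_0)+tU(x_1,y_1)+\tau\big(a-\langle d,y_1-y_0\rangle\big).$$
Divide by $\varepsilon$, exponentiate, and integrate over $x_t\in K$. Hölder's inequality yields
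$$\psi(y_t)\le(1-t)\psi(y_0)+t\psi(y_1)+\tau\big(a-\langle d,y_1-y_0\rangle\big).$$

Next put $G(x,y)=\langle x,y\rangle-\psi(y)-\varepsilon W(y)$, and take any $x_0,x_1$ with $x_1-x_0=d+\varepsilon v$, where $R^*(v)<\infty$. The last inequality, (9) and (H) give
$$G(x_t,y_t)\ge(1-t)G(x_0,y_0)+tG(x_1,y_1)-\tau\big(a+\varepsilon R^*(v)\big).$$
Prékopa–Leindler on $L$ now yields
$$m(d+\varepsilon v)\le m(d)+\varepsilon S(d)+\varepsilon R^*(v).\tag{10}$$

Starting from $m(0)=0$, finitely many small steps in (10) show that $m$ is finite at any $d\in\vec K$. One more step shows that it is finite near $d$ in $N$. So $m|_N$ has a subgradient $p$ at $d$. By (10), $\langle p,v\rangle-R^*(v)\le S(d)$ for all $v\in\operatorname{dom}R^*$, that is, $R^{**}(p)\le S(d)$. The subgradient inequality then gives (6). ∎

## 4. Two further consequences

The other two principal estimates for Brenier potentials in [GS] require separate arguments there. Both follow quickly from Section 2. We return to measures with densities on $\mathbb R^n$.

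**Proposition 5** ([GS, Theorem 5.5]). *Suppose $V,W\in C^2$ satisfy $D^2V\le A^{-1}$ and $D^2W\ge B^{-1}$, with $A,B$ positive definite. Then*
$$D^2\phi\le M:=B^{1/2}(B^{-1/2}A^{-1}B^{-1/2})^{1/2}B^{1/2}.$$

*Proof.* Since $MB^{-1}M=A^{-1}$, (H) holds with $R(p)=\frac12\langle B^{-1}p,p\rangle$ and $S(d)=R(Md)$. By Theorem 1, the convex function $m$ is finite, hence locally Lipschitz.

Let $v=B^{-1}Md=\nabla R(Md)$. By convexity of $R$, the condition $R(p)\le R(Md)$ implies $\langle p,v\rangle\le\langle Md,v\rangle$. So (6) gives $m(d)-m(d-\eta v)\le\eta\langle Md,v\rangle$ for $\eta>0$. It follows that $m(\gamma)-\frac12\langle M\gamma,\gamma\rangle$ is nonincreasing along $\gamma(s)=e^{sB^{-1}M}d$. The eigenvalues of $B^{-1}M$ are positive, so $\gamma(s)\to0$ as $s\to-\infty$. Hence $m(d)\le\frac12\langle Md,d\rangle$. ∎

Let $Z$ be uniform on the unit sphere. Call a finite lower semicontinuous function $h$ *$\alpha$-superharmonic* if $\mathbb E\,h(x+sZ)\le h(x)+\alpha s^2/2$ for all $x$ and all $s\ge0$. For smooth $h$ this means $\Delta h\le n\alpha$.

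**Proposition 6** (the unregularised case of [GS, Theorem 6.3], which extends [DS]). *Let $\alpha,\beta>0$. Suppose that $V$ is $\alpha$-superharmonic, $W$ is convex and lower semicontinuous, and $W^*$ is $1/\beta$-superharmonic. Then $\phi$ is $\sqrt{\alpha/\beta}$-superharmonic.*

*Proof.* Put $f_s=\mathbb E\,\phi(\cdot+sZ)$ and $g(s)=\sup(f_s-\phi)$. Fix $s>0$ and $c<g(s)$. By Lemma 2 and Fubini's theorem, there is a point $x$ such that $f_s(x)-\phi(x)>c$, the function $f_s$ satisfies (4) at $x$, and (J2) holds at $x+sZ$ almost surely.

The vector $Y=T(x+sZ)$ is bounded, and $\nabla f_s(x)=\mathbb EY$. Fatou's lemma, applied to second difference quotients, gives $D^2f_s(x)\ge\mathbb E\,D^2\phi(x+sZ)$. Since $V(x+sZ)$ is integrable and $W(Y)$ is bounded below, Jensen's inequality gives
$$\log\det D^2f_s(x)\ge\mathbb EW(Y)-\mathbb EV(x+sZ).$$
Thus $W(\mathbb EY)\le\mathbb EW(Y)<\infty$, and (4) yields $\mathbb EW(Y)-W(\mathbb EY)\le\alpha s^2/2$.

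For $\lambda>0$, take expectations in $W(Y)\ge\langle Y,a+\lambda Z\rangle-W^*(a+\lambda Z)$ and optimise over $a$:
$$\mathbb EW(Y)-W(\mathbb EY)\ge\lambda\,\mathbb E\langle Y,Z\rangle-\lambda^2/(2\beta).$$
Choosing $\lambda=s\sqrt{\alpha\beta}$ gives $\mathbb E\langle Y,Z\rangle\le s\sqrt{\alpha/\beta}$. The left side is a subgradient at $s$ of the convex function $r\mapsto f_r(x)$. So (7) holds with $b(s)=s\sqrt{\alpha/\beta}$, and integration gives $g(s)\le\sqrt{\alpha/\beta}\,s^2/2$. ∎

## References

[BT] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[Bi] A. Bidoia, *Global estimates on the Brenier map*, arXiv:2605.23731.

[Br] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991), 375–417.

[Ca] L. A. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000), 547–563; erratum, 225 (2002), 449–450.

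[CP] S. Chewi, A.-A. Pooladian, *An entropic generalization of Caffarelli's contraction theorem via covariance inequalities*, C. R. Math. 361 (2023), 1471–1482.

[DS] G. De Philippis, Y. Shenfeld, *Optimal transport maps, majorization, and log-subharmonic measures*, Ann. H. Lebesgue 8 (2025), 925–963.

[FGP] M. Fathi, N. Gozlan, M. Prod'homme, *A proof of the Caffarelli contraction theorem via entropic regularization*, Calc. Var. PDE 59 (2020), no. 96.

[Go] N. Gozlan, *Presenting a proof of Caffarelli's contraction theorem via convex-order projections*, arXiv:2612.13123.

[GS] N. Gozlan, M. Sylvestre, *Global regularity estimates for optimal transport via entropic regularisation*, arXiv:2501.11382.

[GZ] V. Guedj, A. Zeriahi, *The weighted Monge–Ampère energy of quasiplurisubharmonic functions*, J. Funct. Anal. 250 (2007), 442–482.

[Gu] C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.

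[Gw1] M. Gwóźdź, *Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets*, arXiv:2608.15906.

[Gw2] M. Gwóźdź, *Caffarelli estimates under Lipschitz perturbations*, arXiv:2609.04052.

[Ko] A. V. Kolesnikov, *Global Hölder estimates for optimal transportation*, Mat. Zametki 88 (2010), 708–728.

[M1] R. J. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995), 309–323.

[M2] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[NW] M. Nutz, J. Wiesel, *Entropic optimal transport: convergence of potentials*, Probab. Theory Related Fields 184 (2022), 401–424.

[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.

[Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Vi] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
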